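# Short proofs of the Guirardel–Levitt theorems on equations for residually free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Levitt proved that no algorithm decides whether the maximal residually free quotient of a finitely presented group is finitely presentable. We reduce this directly to the Adian–Rabin theorem, using one explicit presentation and a representation by $3\times3$ matrices. The proof needs neither limit groups nor any theorem on subgroups of direct products. We also shorten the proof of their theorem on computing equations. The same matrices then show, directly from the word problem, that defining equations cannot be computed in general.

## 1. Introduction

Let $\mathbb F$ be a non-abelian free group, and let $F(S)$ be the free group on a finite set $S$. A *solution* of $R\subset F(S)$ is a homomorphism $F(S)\to\mathbb F$ that kills $R$. It is *non-abelian* if its image is.

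The maximal residually free quotient $RF\langle S\mid R\rangle$ is the quotient of $F(S)$ by the intersection of the kernels of all solutions. Using only non-abelian solutions defines $RF_{na}\langle S\mid R\rangle$. If $G=RF\langle S\mid R\rangle$ as quotients of $F(S)$, then $R$ is a set of *defining equations* for $G$. We write $Z(G)$ for the centre, $b_1(G)$ for the rank of $\mathrm{Hom}(G,\mathbb Z)$, and $[a,b]=aba^{-1}b^{-1}$.

We prove all three main results of Guirardel and Levitt [GL].

**Theorem A** ([GL, Theorem 2]). *No algorithm decides, given a finite presentation $\langle S\mid R\rangle$, whether $RF\langle S\mid R\rangle$ is finitely presentable.*

**Theorem B** ([GL, Theorem 1]). *Take as input finite presentations of limit groups $L_1,\dots,L_n$ and a finite set $S\subset L_1\times\dots\times L_n$. Let $G=\langle S\rangle$.*

1. *One can compute a finite set $R$ with $RF_{na}\langle S\mid R\rangle=RF_{na}(G)=G/Z(G)$.*
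2. *Given also $b_1(G)$, one can compute a finite set of defining equations for $G$. Conversely, from such a set one can compute $b_1(G)$.*

**Theorem C** ([GL, Corollary 1]). *No algorithm computes, given a finite set $S\subset F_2\times F_2$, a finite set of defining equations for $\langle S\rangle$.*

### Previous proofs

The only proofs I know are those of [GL]. There, Theorem A is deduced from four ingredients:

- Theorem B(1);
- a lemma that $RF(G)$ is finitely presentable exactly when $RF_{na}(G)$ is;
- Grunewald's theorem [Gr] that Mihailova's fibre products [Mih] over infinite groups are not finitely presentable;
- the undecidability of finiteness.

Grunewald's theorem has been generalised and reproved by Baumslag and Roseblade [BR], by Bridson and Wise [BW], by Short [Sh] using van Kampen diagrams, and by Miller [Mil] using M. Hall's theorem and HNN extensions.

Theorem C is deduced from Bridson and Miller's theorem [BM] that $b_1(\langle S\rangle)$ is not computable. That theorem rests on a formula for the homology of a fibre product and on Gordon's theorem that $H_2$ of a finitely presented group is not computable.

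### What is new

The main new step is the following explicit statement, together with its elementary proof.

**Proposition.** *Let $Q=\langle X\mid r_1,\dots,r_m\rangle$ be a finitely presented group with finite abelianization. Take new letters $t,u,y_1,\dots,y_m$ and put*
$$A=\{t,\ y_1,\dots,y_m\},\qquad B=\{u,\ y_1r_1,\dots,y_mr_m\},$$
$$\Gamma=\langle\, X,t,u,y_1,\dots,y_m\ \mid\ [a,b]\ \ (a\in A,\ b\in B)\,\rangle .$$
*Then $RF(\Gamma)$ is finitely presentable if and only if $Q$ is finite.*

This replaces the first three ingredients above. Two ideas keep its proof short. The hypothesis on the abelianization, which an algorithm can check, lets us find $RF(\Gamma)$ exactly, without $RF_{na}$ and without conjugates in the equations. The spare letters $t,u$ can be sent to elementary matrices, so that one matrix commutator does the work of Grunewald's theorem.

For Theorem C, the same commutator replaces both the homology formula and Gordon's theorem.

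For Theorem B the gain is more modest. The equations are essentially those of [GL, Proposition 3.1], but the verification is shorter. We observe at the outset that they are relations of $G$. This removes the argument that non-abelian homomorphisms $G\to\mathbb F$ factor through a projection, the argument that $G$ is a quotient of the group constructed, and the separate treatment of abelian factors and of $n=1$.

The construction is modelled on Mihailova's. The matrices, and the use of a large centre to obstruct finite presentability, adapt a classical example of P. Hall [Ha], which is essentially the case $Q=\mathbb Z$ of the group $T$ in §2. Commutator equations for unions of algebraic sets already appear in [BMR].

### Results used

Each theorem uses one quoted result, on which the earlier proof also depends.

- **For A (Adian–Rabin).** No algorithm decides whether a finite presentation defines a finite group [LS, Chapter IV].
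- **For B (effective coherence).** Given a finite presentation of a limit group and a finite family $S$ of its elements, one can compute a finite presentation of $\langle S\rangle$ on the generators $S$. See [Wi] and [GW, §2], or [BHMS, Lemma 7.5].
- **For C (Novikov–Boone).** Some finitely presented group has unsolvable word problem [LS, Chapter IV].

We also use these textbook facts. Subgroups of free groups are free. In a free group, two non-commuting elements freely generate a free subgroup. Centralizers of non-trivial elements are cyclic, so commuting non-trivial elements have the same centralizer. Finite presentability passes to extensions and to subgroups of finite index. If $S$ is finite and $F(S)/K$ is finitely presentable, then $K$ is the normal closure of a finite set.

Finally, two sets with the same solutions have the same $RF$. Hence:

> $(*)$ Let $R\subset K\trianglelefteq F(S)$, with $F(S)/K$ residually free. If every solution of $R$ kills $K$, then $RF\langle S\mid R\rangle=F(S)/K$.

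## 2. Proof of the Proposition and of Theorem A

Let $E$ be the free group on the generators of $\Gamma$. Let $M$ and $N$ be the normal closures of $A$ and $B$ in $E$. Then $E/M$ is free on $X\cup\{u\}$, $E/N$ is free on $X\cup\{t\}$, and $E/MN=Q$. Put
$$K=M\cap N\cap[E,E].$$

**Step 1: $RF(\Gamma)=E/K$.**

The relators of $\Gamma$ lie in $K$. The group $E/K$ embeds in $E/M\times E/N\times E/[E,E]$, so it is residually free. By $(*)$, it suffices to show that every solution $\varphi$ of the relators kills $M$, $N$ or $[E,E]$.

Suppose $\varphi$ kills neither $M$ nor $N$. Choose $a\in A$ and $b\in B$ with non-trivial images. These images commute, so they have the same cyclic centralizer $\langle z\rangle$ in the free group $\varphi(E)$. By the relations, $\langle z\rangle$ contains $\varphi(B)$ and $\varphi(A)$. Killing the single element $z$ therefore turns $\varphi(E)$ into a quotient of $Q$, which has finite abelianization. So $\varphi(E)$ has rank at most one, and $\varphi$ kills $[E,E]$.

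**Step 2: if $Q$ is finite, then $E/K$ is finitely presentable.**

The image of $E$ in $E/M\times E/N$ contains the images $(MN/M)\times1$ and $1\times(MN/N)$ of $N$ and $M$. It thus has index at most $|Q|^2$, and is finitely presentable. The group $E/K$ maps onto this image with kernel $(M\cap N)/K$. This kernel embeds in $E/[E,E]$, so it is finitely generated abelian. Hence $E/K$ is finitely presentable.

**Step 3: if $E/K$ is finitely presentable, then $Q$ is finite.**

Let $T$ be the group of matrices
$$\begin{pmatrix}1&\alpha&\gamma\\0&g&\beta\\0&0&1\end{pmatrix},\qquad g\in Q,\quad \alpha,\beta,\gamma\in\mathbb ZQ,$$
where $\mathbb ZQ$ is the integral group ring. Write $e_{ij}$ for the matrix units. The matrices $I+\gamma e_{13}$ form a central subgroup $C\cong(\mathbb ZQ,+)$, which is free abelian of rank $|Q|$.

Write $\bar w$ for the image in $Q$ of $w\in F(X)$. Define $\rho:E\to T$ by
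$$\rho(x)=\mathrm{diag}(1,\bar x,1)\quad(x\in X),\qquad \rho(y_i)=I,\qquad \rho(t)=I+e_{12},\qquad \rho(u)=I+e_{23}.$$
Note that $\rho(r_i)=I$. The lower right $2\times2$ block of $\rho$ is a homomorphism that kills $A$, hence $M$. Likewise, the upper left $2\times 2$ block kills $B$, hence $N$. So both blocks are trivial on $K$, which means $\rho(K)\subset C$.

For each $w\in F(X)$, the commutator $[t,wuw^{-1}]$ lies in $K$, and
$$\rho\big([t,wuw^{-1}]\big)=[\,I+e_{12},\ I+\bar w\,e_{23}\,]=I+\bar w\,e_{13}.\tag{1}$$
Hence $\rho(K)=C$.

If $E/K$ is finitely presentable, then $K$ is the normal closure of finitely many elements. Their images are central, so they generate $C$. Thus $C$ has finite rank, and $Q$ is finite. This proves the Proposition. ∎

**Proof of Theorem A.** Suppose such an algorithm exists. Given a finite presentation of a group $Q$, compute its abelianization. If that is infinite, so is $Q$. Otherwise apply the algorithm to $\Gamma$; by the Proposition, this decides whether $Q$ is finite. This contradicts the Adian–Rabin theorem. ∎

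*Remark.* By Hopf's formula, $H_2(RF(\Gamma),\mathbb Z)=K/[K,E]$, and Step 3 maps this group onto $\mathbb ZQ$. So every presentation of $RF(\Gamma)$ has at least $|Q|$ relators. Theorem A also holds with "finitely presentable" replaced by "of type $FP_2$" or by "with finitely generated $H_2$".

## 3. Proof of Theorem B

Let $K_i$ be the kernel of $F(S)\to L_i$, and let $K=K_1\cap\dots\cap K_n$. Then $G=F(S)/K$. It is residually free, since the $L_i$ are.

By effective coherence, compute a finite set $A_i$ with normal closure $K_i$. Define
$$R_0=S,\qquad R_i=\big\{[r,\,sas^{-1}] : r\in R_{i-1},\ a\in A_i,\ s\in S\cup\{1\}\big\}\quad(1\le i\le n).$$
Since the $K_j$ are normal, induction gives $R_i\subset K_1\cap\dots\cap K_i$. In particular, $R_n\subset K$.

**Claim.** *Every non-abelian solution $\varphi$ of $R_n$ kills $K$.*

*Proof.* Since $\varphi$ does not kill $R_0$, there is an $i\geq 1$ such that $\varphi$ kills $R_i$ but $\varphi(r)\ne1$ for some $r\in R_{i-1}$. Let $\langle z\rangle$ be the centralizer of $\varphi(r)$. As $\varphi$ is non-abelian, some $s\in S$ has image $h\notin\langle z\rangle$. Then $h$ and $z$ do not commute, so they freely generate a free group.

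Let $a\in A_i$. Since $\varphi$ kills $[r,a]$ and $[r,sas^{-1}]$, we have $\varphi(a)=z^p$ and $hz^ph^{-1}=z^q$ for some integers $p,q$. This forces $p=0$. So $\varphi$ kills $A_i$, and hence $K_i\supset K$. ∎

**Part (1).** The sets $R_n$ and $K$ have the same non-abelian solutions, so $RF_{na}\langle S\mid R_n\rangle=RF_{na}(G)$.

It remains to identify this group with $G/Z(G)$. A central element of $G$ dies in every non-abelian free quotient, because such a quotient has trivial centre. If $g$ is not central, some commutator $[g,g']$ survives under a homomorphism $G\to\mathbb F$. That homomorphism has non-abelian image and does not kill $g$.

**Part (2).** For $W\subset F(S)$, let $V(W)\subset\mathbb R^S$ be the span of the exponent-sum vectors of the words in $W$. Then $\dim V(K)=|S|-b_1(G)$.

Suppose $b_1(G)$ is given. We can enumerate each $K_i$ from $A_i$, so we can enumerate their intersection $K$. Add elements of $K$ to $R_n$ until the resulting finite set $R$ satisfies $\dim V(R)=|S|-b_1(G)$. Then $V(R)=V(K)$.

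A non-abelian solution of $R$ kills $K$ by the Claim. Any other solution takes values in an infinite cyclic group, so it is a linear function of the exponent sums. It vanishes on $V(R)=V(K)$, so it too kills $K$. By $(*)$, $R$ is a set of defining equations for $G$.

Conversely, every homomorphism $\langle S\mid R\rangle\to\mathbb Z$ factors through $RF\langle S\mid R\rangle$. So for any finite $R$ we can compute
$$b_1\big(RF\langle S\mid R\rangle\big)=|S|-\dim V(R).\tag{2}$$
This proves Theorem B. ∎

## 4. Proof of Theorem C

By (2), it suffices to show that $b_1(\langle S\rangle)$ is not computable.

Fix a finite presentation $Q=\langle X\mid r_1,\dots,r_m\rangle$ with unsolvable word problem. Let $F=F(X\cup\{t,u\})$. A fixed embedding of $F$ in $F_2$ lets us work in $F\times F$. Define $\rho:F\to T$ as in Step 3; neither its definition nor formula (1) used the hypothesis on the abelianization of $Q$.

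For $w\in F(X)$, put $c_w=[t,wuw^{-1}]\,[t,u]^{-1}$. By (1),
$$\rho(c_w)=I+(\bar w-1)e_{13}.$$
This matrix is central, and has infinite order if $\bar w\ne1$.

Let $P\le F\times F$ be generated by the $(x,x)$, for $x\in X$, and the $(r_i,1)$. Put
$$G_w=\big\langle\,P,\ (t,t),\ (u,u),\ (c_w,1)\,\big\rangle.$$
Killing $t$ and $u$ in both coordinates retracts $G_w$ onto $P$. So $b_1(G_w)=b_1(P)+d_w$, where $d_w$ is the rank of the group of homomorphisms $G_w\to\mathbb Z$ that vanish on $P$.

Such a homomorphism is determined by its values on the last three generators. The exponent sums of $t$ and of $u$ in the second coordinate give the values $(1,0,0)$ and $(0,1,0)$.

*Suppose $\bar w=1$.* Then $c_w$ lies in the normal closure of the $r_i$ in $F$. So $(c_w,1)$ is a product of conjugates of the $(r_i,1)^{\pm1}$ by diagonal elements, all of which lie in $G_w$. Every homomorphism vanishing on $P$ therefore kills $(c_w,1)$, and $d_w=2$.

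*Suppose $\bar w\neq1$.* For every listed generator other than $(c_w,1)$, the two coordinates have the same image under $\rho$. Consider a word in the generators, with value $(f,f')$ and with exponent sum $k$ in $(c_w,1)$. Since $\rho(c_w)$ is central,
$$\rho(f)=\rho(c_w)^k\rho(f').$$
Since $\rho(c_w)$ has infinite order, every relation of $G_w$ has $k=0$. So $k$ defines a homomorphism that vanishes on $P$ and has values $(0,0,1)$. Thus $d_w=3$.

We conclude that $\bar w=1$ if and only if $b_1(G_w)=b_1(P)+2$. The number $b_1(P)$ does not depend on $w$, so an algorithm computing $b_1(G_w)$ would solve the word problem in $Q$. ∎
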